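\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{enumitem,amsmath,amsthm,amssymb}
\newcommand{\T}{\mathbb T}
\newcommand{\sfn}{\mathsf n}
\newcommand{\sfc}{\mathsf c}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\kappa}{\varkappa}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcsech}{arcsech}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp remainders for Hankel operators]{Sharp remainders for the spectral density of Hankel operators with piecewise continuous symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Widom and Fedele, the number of singular values above $t$ of a truncated Hankel matrix with a piecewise continuous symbol is an explicit multiple of $\log N$, up to an error $o(\log N)$. We find the sharp order of this error. Away from the heights of the jumps it is $O(1+\int_{1/N}^1w(\delta)\,d\delta/\delta)$, where $w$ is the one-sided modulus of continuity at the large jumps, and this order is attained for every modulus. We also give the optimal condition for an error $O(1)$ that is uniform in $t$. Finally, we characterise the right-continuous truncations for which the leading term is universal. The triangular truncation is not one of them.
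\end{abstract}
\maketitle

\section{Introduction}

\subsection{General setting and earlier results}
A symbol $\omega\in L^\infty(\T)$ defines the Hankel matrix $\Gamma(\omega)=\{\widehat\omega(j+k)\}_{j,k\ge0}$ on $\ell^2(\mathbb Z_+)$, and $\|\Gamma(\omega)\|\le\|\omega\|_\infty$. We call $\omega$ \emph{symmetric} if $\omega(\bar v)=\overline{\omega(v)}$; then $\Gamma(\omega)$ is self-adjoint. We write $\omega\in PC$ if the limits $\omega(z\pm)=\lim_{\theta\downarrow0}\omega(ze^{\pm i\theta})$ exist everywhere, and we normalise $\omega(z)=\omega(z+)$. Put
\[
\kappa_z=\tfrac12(\omega(z+)-\omega(z-)),\qquad h_z=-i\kappa_z,\qquad \Omega=\{z:\kappa_z\ne0\}.
\]
Only finitely many $|\kappa_z|$ exceed any given positive number. For symmetric $\omega$ we have $h_{\bar z}=\overline{h_z}$. The basic example is $\gamma(e^{i\theta})=i\pi^{-1}e^{-i\theta}(\pi-\theta)$, $0\le\theta<2\pi$. It has one jump, with $h_1=1$, and $\Gamma(\gamma)=\{1/(\pi(j+k+1))\}$ is the Hilbert matrix, of norm $1$.

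For $t>0$, let $\sfn(t;A)$ be the dimension of the spectral subspace of $|A|$ for $(t,\infty)$. For self-adjoint $A$, define $\sfn_\pm(t;A)$ in the same way from $\pm A$. Let $\Gamma^{(N)}(\omega)$ be the upper left $N\times N$ block of $\Gamma(\omega)$. Widom \cite{W} for the Hilbert matrix, and Fedele \cite{F} for all $\omega\in PC$, proved that
\begin{equation}\label{eq:fedele}
\sfn(t;\Gamma^{(N)}(\omega))=\log N\sum_{z\in\Omega}\sfc(t/|\kappa_z|)+o(\log N),
\end{equation}
where $\sfc(t)=\pi^{-2}\arcsech t$ for $0<t\le1$ and $\sfc(t)=0$ for $t>1$. Fedele also treated $\sfn_\pm$ and a class of other truncations.

Leading terms of this kind have since been found for Hardy kernel matrices \cite{P} and for ergodic Hankel operators \cite{PP}. For the logarithm of $\det(I-\beta\Gamma^{(N)})$, Fedele and Gebert \cite{FG} obtained an asymptotic formula with error $o(\log N)$. Otte \cite{O} and Gebert and K\"uttler \cite{GK} obtained the error $O(1)$ for generalised Hilbert matrices. For the Hilbert matrix there are also asymptotics for the largest eigenvalue \cite{BW} and upper bounds for the others \cite{BT}.

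The possibility of a better error in \eqref{eq:fedele} for smoother symbols is raised in \cite[\S1.4]{F}, but we are not aware of any such result for the counting function. Our aim is to determine the error.

\subsection{Schur--Hadamard multipliers}
A \emph{multiplier} is a bounded function $\tau$ on $[0,\infty)^2$. It acts on matrices by $\tau_N\star A=\{\tau(j/N,k/N)A_{jk}\}$. We use two conditions:
\begin{enumerate}[label=(\Alph*)]
\item $M:=\sup_N\sup_{\|\psi\|_\infty\le1}\|\tau_N\star\Gamma(\psi)\|<\infty$;
\item $\tau$ is continuous at the origin, $\tau(0,0)=1$, and $\tau(x,y)\to0$ as $x+y\to\infty$.
\end{enumerate}
We call $\tau$ \emph{regular} if $\tau(x,y)=\langle\mathbf b(y),\mathbf a(x)\rangle$, where $\mathbf a,\mathbf b$ are bounded functions with values in a Hilbert space, continuous at $0$. In that case
\begin{equation}\label{eq:reg}
\tau_N\star A=Y_{\mathbf a}^*(A\otimes I)Y_{\mathbf b},\qquad (Y_{\mathbf b}u)_k=u_k\,\mathbf b(k/N),
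\end{equation}
so (A) holds. We call $\tau$ \emph{right-continuous} if, at every point, $\tau(x',y')\to\tau(x,y)$ as $(x',y')\to(x,y)$ with $x'\ge x$, $y'\ge y$.

\subsection{Statement of the main results}
The remainder is
\[
R_N(t)=\sfn(t;\tau_N\star\Gamma(\omega))-\log N\sum_{z\in\Omega}\sfc(t/|\kappa_z|).
\]
By the \emph{self-adjoint case} we mean that $\omega$ is symmetric and $\tau(x,y)=\overline{\tau(y,x)}$. We then also put
\[
R^\pm_N(t)=\sfn_\pm(t;\tau_N\star\Gamma(\omega))-\log N\sum_{z\in\Omega_\pm}\sfc(t/|\kappa_z|),
\]
where $\Omega_\pm=\{z\in\Omega:\operatorname{Im}z>0\}\cup\{z\in\{1,-1\}:\pm h_z>0\}$.

Fix $t_0>0$. We consider two settings, each with its own moduli $w$ and $\rho$.
\begin{enumerate}[label=(\Roman*)]
\item The symbol $\omega\in PC$ is arbitrary and $\tau$ is regular. Put
\begin{gather*}
w(\delta)=\sup\{|\omega(ze^{\pm i\theta})-\omega(z\pm)|:\ 0<\theta\le\delta,\ |\kappa_z|\ge t_0\},\\
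\rho(\delta)=\sup_{x\le\delta}\big(\|\mathbf a(x)-\mathbf a(0)\|+\|\mathbf b(x)-\mathbf b(0)\|\big),
\end{gather*}
with $w=0$ if there is no such $z$.
\item The set $\Omega$ is finite and $\tau$ satisfies (A). Let $w(\delta)$ be the supremum of the oscillations of $\omega$ on arcs of length at most $\delta$ that avoid $\Omega$, and put $\rho(\delta)=\sup_{x,y\le\delta}|\tau(x,y)-1|$.
\end{enumerate}
In both settings $\eps=w+\rho$ is non-decreasing and $\eps(0+)=0$.

\begin{theorem}\label{thm:main}
Let $\omega\in PC$. Assume \textup{(B)}, and either \textup{(I)} or \textup{(II)}. The following bounds hold for $N\ge3$ and $t\ge t_0$, with constants independent of $N$ and $t$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $t$ is at distance at least $d>0$ from all the numbers $|\kappa_z|$, then
\[
|R_N(t)|\le C_d\Big(1+\int_{1/N}^1\eps(\delta)\frac{d\delta}{\delta}\Big).
\]
\item For all $t\ge t_0$, $\ |R_N(t)|\le C\big(1+\int_{1/N}^1\sqrt{\eps(\delta)}\,d\delta/\delta\big)$.
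\item If $\eps(\delta)=o(|\log\delta|^{-2})$ as $\delta\to0$, then $|R_N(t)|\le C$ for all $t\ge t_0$.
\end{enumerate}
In the self-adjoint case the same bounds hold for $R_N^\pm$.
\end{theorem}

Parts (i) and (iii) are optimal for every modulus of continuity.

\begin{theorem}\label{thm:sharp}
Let $w_0:[0,\infty)\to[0,1]$ be continuous, concave and non-decreasing, with $w_0(0)=0$ and $w_0\not\equiv0$. There is a symmetric symbol with $\Omega=\{1\}$, $h_1=1$ and $w=O(w_0)$ in both settings, whose square truncations have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $t\in(0,1)$ there are $c,C>0$ such that
\[
R_N(t)\ge c\int_{1/N}^1w_0(\delta)\frac{d\delta}{\delta}-C.
\]
\item If $w_0(\delta)$ is not $o(|\log\delta|^{-2})$, then $R_N(1)\to\infty$.
\end{enumerate}
\end{theorem}

The next two results describe the limits of universality. For a matrix that is not bounded, $\sfn$ means the supremum of $\sfn$ over its finite sections. This agrees with the earlier definition for bounded matrices.

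\begin{theorem}\label{thm:univ}
Let $\tau$ satisfy \textup{(B)}. If \textup{(A)} holds, then $R_N(t)=o(\log N)$ for all $\omega\in PC$ and $t>0$, and likewise for $R_N^\pm$ in the self-adjoint case. If $\tau$ is right-continuous and \textup{(A)} fails, then some continuous symmetric symbol has $\limsup_N R_N(t)/\log N=\infty$ for every $t>0$.
\end{theorem}

\begin{theorem}\label{thm:tri}
Let $\tau$ be the indicator of $\{x+y<1\}$. Let $\Omega$ be finite and define $w$ as in \textup{(II)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The quantity $\sup_{t\ge t_0}|R_N(t)|$ is $o(\log N)$ if $w(\delta)=o(1/|\log\delta|)$, and is $O(1)$ if $w(\delta)=O(\delta^\alpha)$ for some $\alpha>0$. For symmetric symbols the same holds for $R_N^\pm$.
\item There is a continuous symbol with $w(\delta)=O(1/|\log\delta|)$ such that $R_N(1/2)\ge\sqrt N/4$ for infinitely many $N$.
\end{enumerate}
\end{theorem}

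\subsection{Remarks}
\begin{enumerate}[label=(\arabic*)]
\item Suppose $t$ is not one of the $|\kappa_z|$. Then \eqref{eq:fedele} holds with error $O(1)$ under one-sided Dini conditions at the finitely many jumps with $|\kappa_z|>t$. Elsewhere piecewise continuity suffices. On the other hand, $w_0$ may tend to zero arbitrarily slowly, so no rate better than $o(\log N)$ holds on all of $PC$.
\item Since $\sfn$ takes integer values, $R_N(t)$ cannot converge when the main term is non-zero. We do not identify the bounded oscillating term. Nor can one take $t_0=0$, since $\sfn(t;\Gamma^{(N)})\le N$ and $\sfc(0+)=\infty$.
\item Inverting Theorem \ref{thm:main}(iii) locates individual eigenvalues. For the Hilbert matrix and any fixed $K$, the $n$-th largest one is
\[
\lambda_n(\Gamma^{(N)}(\gamma))=\sech\frac{\pi^2(n+O(1))}{\log N},\qquad\text{uniformly for }n\le K\log N.
\]
\item The first half of Theorem \ref{thm:univ} contains Theorems 1.1 and 1.2 and Proposition 1.4 of \cite{F}, which require logarithmic rates in (B). The triangular truncation is covered in \cite[Proposition 1.3]{F} under a Schatten class condition on the symbol. Theorem \ref{thm:tri}(ii) shows that some restriction is necessary.
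\end{enumerate}

\subsection{Examples of multipliers}
The square truncation, given by the indicator of $[0,1)^2$, is regular with $\rho(\delta)=0$ for $\delta<1$. The Abel multiplier $e^{-x-y}$ is regular with $\rho(\delta)=O(\delta)$. The Ces\`aro multiplier $(1-x-y)_+$ equals $\int e^{i\xi(x+y)}d\mu(\xi)$ for a probability measure $\mu$. Taking $\mathbf a(x)=e^{-i\xi x}$ and $\mathbf b(y)=e^{i\xi y}$ in $L^2(\mu)$ shows that it is regular with $\rho(\delta)=O(\sqrt\delta)$. These three multipliers and the triangular one are right-continuous and satisfy (B).

\subsection{Outline of the proofs}
Three ingredients come from earlier work. We subtract a rotated Hilbert matrix for each jump, as in \cite{Po,F}. We relate the Hilbert matrix to a convolution with symbol $\sech\pi\xi$, as in \cite{W}, \cite[Appendix]{F} and \cite{O}. We regard the jumps as almost independent channels, as in \cite{PY,F}.

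The eigenvalues of interest are about $1/\log N$ apart, so Weyl's inequalities alone cannot give a bounded error. Instead, we use the Birman--Schwinger principle to move the problem to the interval $(0,\log N)$. There all errors are dominated by a potential that decays away from the endpoints. Convexity then reduces the count to Sturm's oscillation theory. Section 2 contains this argument, and Sections 3 and 4 verify its hypotheses. The remaining theorems are proved in Sections 5 and 6.

\section{Abstract properties of the counting function}

\subsection{First definitions and results}
We use the following standard facts freely.
\begin{itemize}
\item $\sfn_+(t;A)$ is the largest dimension of a subspace on which the form of $A-t$ is positive definite, and $\sfn_+(t;XX^*)=\sfn_+(t;X^*X)$.
\item $\sfn(s+t;A+A')\le\sfn(s;A)+\sfn(t;A')$, and likewise for $\sfn_+$. A perturbation of rank $n$ changes either function by at most $n$.
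\item $\sfn(t;A)\le t^{-p}\|A\|_{\Sch_p}^p$, where $\Sch_p$ is the Schatten class.
\end{itemize}

Let $L\ge1$ and $m(x)=\min(x,L-x)$ on $(0,L)$. For $r\ge0$, let $\chi_r$ be multiplication by the indicator of $\{m\ge r\}$. Throughout this section $f:[0,\infty)\to(0,\infty)$ is non-increasing.

\begin{lemma}\label{lem:tail}
Let $K$ be self-adjoint on $L^2(0,L;\mathbb C^n)$, with $\|K\chi_r\|\le f(r)$ for all $r\ge0$. Then $\pm K\le12f(m)$.
\end{lemma}
\begin{proof}
For $i\in\mathbb Z$, let $P_i$ be multiplication by the indicator of $\{2^{-i-1}<f(m)\le2^{-i}\}$. If $P_i\ne0$, let $r$ decrease to $\inf\{r:f(r)\le2^{-i}\}$ in the hypothesis. This gives $\|KP_i\|\le2^{-i}$. By self-adjointness,
\[
\|P_iKP_l\|\le2^{-\max(i,l)}=2^{-|i-l|/2}\,2^{-i/2}\,2^{-l/2}.
\]
Since $\sum_{i\in\mathbb Z}2^{-|i|/2}<6$, we obtain
\[
|\langle Kg,g\rangle|\le6\sum_i2^{-i}\|P_ig\|^2\le12\langle f(m)g,g\rangle.\qedhere
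\]
\end{proof}

\subsection{Comparison with Schr\"odinger operators}
For bounded real $q$, let $\nu_I(q)$ be the number of negative eigenvalues of $-d^2/dx^2-q$ on an interval $I$ with Dirichlet conditions. Write $\nu=\nu_{(0,L)}$. For $k>0$, define the Pr\"ufer angle on $I=(x_0,x_1)$ by $\phi(x_0)=0$ and the equation below. Sturm's oscillation theorem gives
\begin{equation}\label{eq:prufer}
\phi'=k+k^{-1}q\sin^2\phi,\qquad |\nu_I(k^2+q)-\phi(x_1)/\pi|\le1.
\end{equation}
We also use Calogero's bound \cite[Theorem XIII.9]{RS}: if $q\ge0$ is non-increasing, then
\begin{equation}\label{eq:calogero}
\nu_{(0,r)}(q)\le\frac2\pi\int_0^r\sqrt q .
\end{equation}

\begin{lemma}\label{lem:sturm}
Let $k\ge0$ and $\Delta=|\nu(k^2\pm f(m))-kL/\pi|$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Delta\le1+k^{-1}\int_0^{L/2}f$ if $k>0$;
\item $\Delta\le C(1+\int_0^{L/2}\sqrt f)$, with an absolute constant $C$;
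\item if $f(r)=o(r^{-2})$ as $r\to\infty$, then $\Delta\le C$, with $C$ depending only on $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:prufer}. For $0\le r\le L/2$, extra Dirichlet conditions at $r$ and $L-r$ change $\nu$ by at most $2$. Using \eqref{eq:prufer} on the middle interval, we get
\[
\Delta\le3+k^{-1}\int_r^{L/2}f+kr+2\nu_{(0,r)}(k^2+f),
\]
where the integral term is absent if $r=L/2$.

For (ii), choose $r$ so that $f\ge k^2$ on $(0,r)$ and $f<k^2$ on $(r,L/2)$, and apply \eqref{eq:calogero}.

For (iii), take $r=\min(1/k,L/2)$. The second and third terms are then bounded. Choose $r_1$ such that $f(x)\le1/(8x^2)$ for $x\ge r_1$. Hardy's inequality $\int|u|^2/(8x^2)\le\frac12\int|u'|^2$ and \eqref{eq:calogero} give
\[
\nu_{(0,r)}(k^2+f)\le\nu_{(0,r)}\big(2r^{-2}+2f(0)\mathbf 1_{(0,r_1)}\big)\le1+r_1\sqrt{f(0)}.\qedhere
\]
\end{proof}

Let $b(x)=1/(2\pi\cosh(x/2))$, so that $\int b(x)e^{-i\xi x}dx=\sech\pi\xi$. Let $B$ be the operator on $L^2(0,L)$ with kernel $\sum_{n\in\mathbb Z}b(x-y+nL)$. This kernel is bounded uniformly in $L\ge1$, and
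\[
Be^{i\xi x}=\sech(\pi\xi)\,e^{i\xi x},\qquad\xi\in2\pi L^{-1}\mathbb Z.
\]
In particular $0\le B\le1$, and $B$ is injective.

\begin{lemma}\label{lem:convex}
Let $k\ge0$, $\mu=\sech\pi k$ and $\beta=-\frac{d}{dy}\sech(\pi\sqrt y)\big|_{y=k^2}>0$. For bounded real $q$,
\begin{equation}\label{eq:lower}
\sfn_+(\mu;B+q)\ge\nu(k^2+q/\beta).
\end{equation}
If $0\le q\le\mu/2$, then also $\sfn_+(\mu;B+q)\le1+\nu(k^2+q/\mu^2)$.
\end{lemma}
\begin{proof}
The function $\sech(\pi\sqrt y)=\prod_{n\ge0}(1+y/(n+\frac12)^2)^{-1}$ is log-convex on $[0,\infty)$, hence convex. Thus $\sech\pi\xi-\mu\ge\beta(k^2-\xi^2)$. For $u\in H^1_0(0,L)$ it follows that
\[
\langle(B+q-\mu)u,u\rangle\ge\beta\int\big((k^2+q/\beta)|u|^2-|u'|^2\big),
\]
which proves \eqref{eq:lower}.

The power series of $\cosh(\pi\sqrt y)$ has positive coefficients, so this function is convex too. Thus $\cosh\pi\xi\ge\mu^{-1}+\beta'(\xi^2-k^2)$ with some $\beta'\ge\pi^2/2$. Put $U=\mu-q$. Then
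\[
\sfn_+(\mu;B+q)=\sfn_+(1;U^{-1/2}BU^{-1/2})=\sfn_+(1;B^{1/2}U^{-1}B^{1/2}).
\]
Let $g\ne0$ belong to the spectral subspace counted on the right. The function $u=B^{1/2}g$ is smooth and periodic, and
\[
\int U^{-1}|u|^2>\|g\|^2\ge\mu^{-1}\|u\|^2+\beta'(\|u'\|^2-k^2\|u\|^2).
\]
Since $U^{-1}-\mu^{-1}\le2q/\mu^2$ and $\beta'>2$, we get $\|u'\|^2<\int(k^2+q/\mu^2)|u|^2$. Imposing $u(0)=0$ costs at most one dimension.
\end{proof}

\subsection{Almost orthogonal channels}
We call a family of operators on $L^2(0,L)$ \emph{negligible} if their integral kernels are bounded by $Ce^{-(m(x)+m(y))/2}$, with $C$ independent of $L$. Such operators satisfy $\|K\chi_r\|_{\Sch_2}\le C'e^{-r/2}$.

\begin{proposition}\label{prop:abstract}
Fix finitely many numbers $\lambda_\alpha>0$, numbers $0<t_1<t_0$, and a function $f$ with $f(r)\ge e^{-r/2}$ and $f(\infty)=0$. Let $T_\alpha:L^2(0,L)\to\mathcal H$ and $V=V^*$ be bounded operators depending on $L$. Suppose that, uniformly in $L$,
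\begin{enumerate}[label=\textup{(\alph*)}]
\item $T_\alpha^*T_{\alpha'}-\delta_{\alpha\alpha'}B$ is negligible;
\item $\sfn_+(t_1;V)\le C$;
\item $\|VT_\alpha\chi_r\|\le f(r)$ for all $r\ge0$.
\end{enumerate}
Then, uniformly in $L$ and $t\ge t_0$, the difference
\[
\sfn_+\Big(t;V+\sum_\alpha\lambda_\alpha T_\alpha T_\alpha^*\Big)-L\sum_\alpha\sfc(t/\lambda_\alpha)
\]
is:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $O_d(1+\int_0^{L/2}f)$ if $|t-\lambda_\alpha|\ge d>0$ for all $\alpha$;
\item $O(1+\int_0^{L/2}\sqrt f)$ in all cases;
\item $O(1)$ if $f(r)=o(r^{-2})$.
\end{enumerate}
\end{proposition}
\begin{proof}
If there are no indices $\alpha$, this is (b). Otherwise put $\Lambda=\operatorname{diag}(\lambda_\alpha)$, and let $X$ be the row operator $(\sqrt{\lambda_\alpha}\,T_\alpha)_\alpha$. By (a), $\|X\|\le C$.

\emph{Step 1. Birman--Schwinger reduction.} Let $V'=V\mathbf 1_{(-\infty,t_1]}(V)$. By (b), $V-V'$ has bounded rank. Since $t-V'\ge t_0-t_1>0$,
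\[
\sfn_+(t;V'+XX^*)=\sfn_+(1;X^*(t-V')^{-1}X)=\sfn_+(t;\Lambda B+K),
\]
where
\[
K=(X^*X-\Lambda B)+X^*(t-V')^{-1}V'X.
\]
Conditions (a), (c) and the inequality $\|V'u\|\le\|Vu\|$ give $\|K\chi_r\|\le C_1f(r)$.

\emph{Step 2. Making $K$ small.} Fix $\sigma>0$ such that $24\sigma$ is smaller than $t_0$ and all the $\lambda_\alpha$, and in case (i) also smaller than $d$. Choose $r_0$ with $C_1f(r_0)\le\sigma/2$, and let $Q=1-\chi_{r_0}$.

The kernel of $QX^*XQ$ is bounded and is supported on a set of measure at most $4r_0^2$. Hence $\|XQ\|_{\Sch_4}\le C$. Also $\|(t-V')^{-1}V'\|\le\max(1,t_1/(t_0-t_1))$, so $\|KQ\|_{\Sch_4}\le C$. Therefore the spectral projection $\Pi$ of $|KQ|$ for $(\sigma/2,\infty)$ has bounded rank. Note that $\Pi\le Q$.

Put $K_1=(1-\Pi)K(1-\Pi)$. Then $K-K_1$ has bounded rank, and
\[
\|K_1\|\le\|KQ(1-\Pi)\|+\|K\chi_{r_0}\|\le\sigma .
\]
For $r\ge r_0$ we have $\Pi\chi_r=0$. Hence $\|K_1\chi_r\|\le f_1(r)$ for all $r$, where $f_1=\sigma$ on $[0,r_0)$ and $f_1=C_1f$ on $[r_0,\infty)$. Lemma \ref{lem:tail} gives $\pm K_1\le W:=12f_1(m)$, and $W\le12\sigma$.

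\emph{Step 3. Counting.} With $\mu_\alpha=t/\lambda_\alpha$, we have
\[
\sum_\alpha\sfn_+(\mu_\alpha;B-W/\lambda_\alpha)\le\sfn_+(t;\Lambda B+K_1)\le\sum_\alpha\sfn_+(\mu_\alpha;B+W/\lambda_\alpha).
\]
If $\mu_\alpha\le1$, then $\mu_\alpha=\sech\pi k$ with $k=\pi\sfc(\mu_\alpha)$. As $t\ge t_0$, the numbers $k$, $1/\beta$ and $1/\mu_\alpha$ are bounded. By Lemma \ref{lem:convex}, both terms with index $\alpha$ lie between $\nu(k^2-CW)$ and $1+\nu(k^2+CW)$. Lemma \ref{lem:sturm} gives the required bounds, since in case (i) $k$ is bounded away from zero.

If $\mu_\alpha>1$, then $\sfc(\mu_\alpha)=0$. In case (i) both terms vanish, because $\lambda_\alpha+12\sigma<t$. In cases (ii) and (iii) they are at most $\sfn_+(1;B+W/\lambda_\alpha)$, which is the case $k=0$ just treated.
\end{proof}

\section{Hankel operators and the model operator}
From now on $L=\log N$, $N\ge3$ and $0\le r\le L/2$; for larger $r$ we have $\chi_r=0$. Constants do not depend on $N$ or $r$. For $z\in\T$ define $S_z:L^2(0,L)\to\ell^2(\mathbb Z_+)$ by
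\[
(S_zg)_j=\frac{\bar z^{\,j}}{\sqrt\pi}\int_0^L\sqrt s\,e^{-(j+1/2)s}g(x)\,dx,\qquad s=e^{-x}.
\]
Then
\begin{equation}\label{eq:SS}
(S_zS_{\bar z}^*)_{jk}=\frac{\bar z^{\,j+k}}\pi\int_{1/N}^1e^{-(j+k+1)s}\,ds .
\end{equation}
Entrywise comparison with the Hilbert matrix gives $\|S_z\|=\|S_1\|\le1$. Let $J_r$ be the coordinate projection onto the indices $e^{r/2}\le j<Ne^{-r/2}$.

\begin{lemma}\label{lem:S}
For fixed $z,z'\in\T$ and bounded $\eta$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S_z^*S_{z'}-\delta_{zz'}B$ is negligible;
\item $\|(1-J_r)S_z\chi_r\|\le Ce^{-r/4}$;
\item $\|\Gamma(\eta)S_{\bar z}\chi_r\|=\|\Gamma(\eta)^*S_z\chi_r\|\le\sup_{|\theta|\le e^{-r/2}}|\eta(ze^{i\theta})|+Ce^{-r/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) With $u=e^{-x}+e^{-y}$, the kernel of $S_z^*S_{z'}$ is
\[
\frac{e^{-(x+y)/2}}{\pi}\,\frac{e^{-u/2}}{1-z\overline{z'}e^{-u}}=\frac{e^{-(x+y)/2}}{\pi}\Big(\frac{\delta_{zz'}}u+O(1)\Big).
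\]
This equals $\delta_{zz'}b(x-y)+O(e^{-(x+y)/2})$. For $n\ne0$ we have $|x-y+nL|\ge m(x)+m(y)+(|n|-1)L$, so $\sum_{n\ne0}b(x-y+nL)$ is negligible as well.

(b) The squared norm of the $j$-th row of $S_z\chi_r$ is
\[
\frac1\pi\int_{e^r/N}^{e^{-r}}e^{-(2j+1)s}ds\le\min\Big(e^{-r},\frac{Ne^{-r}}{(2j+1)^2}\Big).
\]
Sum the first bound over $j<e^{r/2}$ and the second over $j\ge Ne^{-r/2}$. The total is $O(e^{-r/2})$.

(c) The two operators are complex conjugates of each other. Let $u=S_{\bar z}\chi_rg$ with $\|g\|=1$, and put $G(v)=\sum_ku_k\bar v^k$. The entries of $\Gamma(\eta)u$ are Fourier coefficients of $\eta G$, so $\|\Gamma(\eta)u\|\le\|\eta G\|_{L^2(\T)}$. We have $\|G\|_{L^2(\T)}\le1$. For $0<|\theta|\le\pi$,
\[
|G(ze^{i\theta})|\le\int_r^L\frac{e^{-x/2}|g(x)|}{|1-e^{-i\theta}e^{-s}|}\,dx\le\frac{Ce^{-r/2}}{|\theta|}.
\]
Hence the $L^2$ norm of $G$ over $|\theta|>e^{-r/2}$ is $O(e^{-r/4})$, and (c) follows.
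\end{proof}

Let $\gamma_z(v)=\gamma(\bar zv)$, so that $\widehat{\gamma_z}(j)=\bar z^{\,j}/(\pi(j+1))$ for $j\ge0$.

\begin{lemma}\label{lem:D}
Assume \textup{(B)}, define $\rho$ as in \textup{(II)}, and put $D_z=\tau_N\star\Gamma(\gamma_z)-S_zS_{\bar z}^*$. Then $\|D_z\|\le C$, $\ \sfn(\sigma;D_z)\le C_\sigma$ for every $\sigma>0$, and
\[
\|D_zJ_r\|+\|D_z^*J_r\|\le C\big(\rho(e^{-r/4})+e^{-r/8}\big).
\]
\end{lemma}
\begin{proof}
Write $n=j+k+1$. By \eqref{eq:SS}, the entries of $D_z$ have modulus $|d_{jk}|/(\pi n)$, where
\[
d_{jk}=\tau(j/N,k/N)-e^{-n/N}+e^{-n}.
\]
If we keep any set of entries and replace the rest by zero, the norm of the result is at most the supremum of $|d_{jk}|$ over that set. In particular $\|D_z\|\le C$.

By (B), there is $\ell$ independent of $N$ such that $|d_{jk}|\le\sigma/2$ unless $n\le\ell$ or $N/\ell\le n\le\ell N$. The exceptional entries have squared Hilbert--Schmidt norm $O(1+\log\ell)$. This bounds $\sfn(\sigma;D_z)$.

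Now let $e^{r/2}\le k<Ne^{-r/2}$. For $j<Ne^{-r/4}$ we have $|d_{jk}|\le\rho(e^{-r/4})+4e^{-r/4}$. The entries with $j\ge Ne^{-r/4}$ have squared Hilbert--Schmidt norm at most $CNe^{-r/2}/(Ne^{-r/4})=Ce^{-r/4}$. This bounds $D_zJ_r$. Exchanging $j$ and $k$ bounds $D_z^*J_r$.
\end{proof}

For regular $\tau$, the modulus $\rho$ of (II) is at most a constant times that of (I). So the lemma applies in both settings.

\section{Proof of Theorem \ref{thm:main}}

\emph{Step 1. Removing the jumps.} Let $Z_0=\{z:|\kappa_z|\ge t_0\}$. Choose $0<\sigma<t_0/4$ such that $|\kappa_z|\le t_0-4\sigma$ outside $Z_0$. Let $Z=\{z:|\kappa_z|>s_0\}$, where $0<s_0<t_0$ and $4Ms_0\le\sigma$. In setting (II), take $s_0$ so small that $Z=\Omega$. Put
\[
\eta=\omega-\sum_{z\in Z}h_z\gamma_z,\qquad E=\tau_N\star\Gamma(\eta).
\]
The function $\eta$ is continuous at each point of $Z$, and its other half-jumps have modulus at most $s_0$. By compactness, its oscillation on all sufficiently short arcs is at most $3s_0$. Hence some Fej\'er mean $p$ of $\eta$ satisfies
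\begin{equation}\label{eq:approx}
M\|\eta-p\|_\infty\le4Ms_0\le\sigma.
\end{equation}
The rank of $\tau_N\star\Gamma(p)$ is at most $\deg p+1$. So (A) gives $\|E\|\le C$ and $\sfn(\sigma;E)\le C$. With $F=E+\sum_{z\in Z}h_zD_z$, Lemma \ref{lem:D} now gives
\begin{equation}\label{eq:dec}
A:=\tau_N\star\Gamma(\omega)=\sum_{z\in Z}h_zS_zS_{\bar z}^*+F,\qquad\sfn(2\sigma;F)\le C.
\end{equation}

\emph{Step 2. Decay of the error.} We claim that, for $z\in Z_0$,
\begin{equation}\label{eq:decay}
\|FS_{\bar z}\chi_r\|+\|F^*S_z\chi_r\|\le C\big(\eps(e^{-r/4})+e^{-r/8}\big).
\end{equation}
For the terms $D_{z'}$ of $F$ this follows from Lemmas \ref{lem:S}(b) and \ref{lem:D}. It remains to treat $E$.

In setting (II), $\eta$ is continuous, with modulus of continuity $O(w(\delta)+\delta)$. Let $n=\lceil e^{r/2}\rceil$. By Jackson's theorem \cite[Ch.~III]{Z}, some trigonometric polynomial $p_n$ of degree less than $n$ satisfies $\|\eta-p_n\|_\infty\le C(w(1/n)+1/n)$. The rows and columns of $\Gamma(p_n)$ with index at least $n$ vanish. Thus (A) gives
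\[
\|EJ_r\|+\|E^*J_r\|\le C\big(w(e^{-r/2})+e^{-r/2}\big),
\]
and Lemma \ref{lem:S}(b) completes the estimate.

In setting (I), subtract from $\eta$ a polynomial in $\bar v$ without constant term that agrees with $\eta$ on $Z_0$. The resulting function $\tilde\eta$ has $\Gamma(\tilde\eta)=\Gamma(\eta)$, and $|\tilde\eta(ze^{i\theta})|\le w(|\theta|)+C|\theta|$ for $z\in Z_0$. If $u=J_ru$, then $\|Y_{\mathbf b}u-u\otimes\mathbf b(0)\|\le\rho(e^{-r/2})\|u\|$. Hence \eqref{eq:reg} gives
\[
\|Eu\|\le C\big(\|\Gamma(\tilde\eta)u\|+\rho(e^{-r/2})\|u\|\big).
\]
Take $u=J_rS_{\bar z}\chi_rg$ and use Lemma \ref{lem:S}(b),(c). This bounds $ES_{\bar z}\chi_r$ as required. The argument for $E^*S_z\chi_r$ is the same, with $\mathbf a$ and $\mathbf b$ exchanged.

\emph{Step 3. Separating the channels.} Let $\zeta_z=h_z/|h_z|$. To count singular values, put
\[
\mathbf A=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad
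\mathbf F=\begin{pmatrix}0&F\\F^*&0\end{pmatrix},\qquad
T_{z,\pm}=\frac1{\sqrt2}\begin{pmatrix}\zeta_zS_z\\\pm S_{\bar z}\end{pmatrix},
\]
and $\lambda_{z,\pm}=\pm|h_z|$ for $z\in Z$. Then $\sfn(t;A)=\sfn_+(t;\mathbf A)$.

To count positive eigenvalues in the self-adjoint case, put instead $\mathbf A=A$ and $\mathbf F=F$. For $z\in Z$ with $\operatorname{Im}z>0$, let $T_{z,\pm}=(\zeta_zS_z\pm S_{\bar z})/\sqrt2$ and $\lambda_{z,\pm}=\pm|h_z|$. For $z\in Z\cap\{1,-1\}$, let $T_z=S_z$ and $\lambda_z=h_z$.

In both cases \eqref{eq:dec} becomes
\[
\mathbf A=\mathbf F+\sum_\alpha\lambda_\alpha T_\alpha T_\alpha^*,\qquad\sfn_+(2\sigma;\mathbf F)\le C.
\]
By Lemma \ref{lem:S}(a), every $T_\alpha^*T_{\alpha'}-\delta_{\alpha\alpha'}B$ is negligible.

We apply Proposition \ref{prop:abstract} to the indices with $\lambda_\alpha\ge t_0$, taking
\[
V=\mathbf F+\sum_{\lambda_\alpha<t_0}\lambda_\alpha T_\alpha T_\alpha^*.
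\]
Condition (a) has just been checked. Let $T$ be the row of the $T_\alpha$ with $\lambda_\alpha<t_0$. The last sum is at most $(t_0-4\sigma)TT^*$. The operator $T^*T$ differs from $B\otimes I\le1$ by an operator bounded in $\Sch_2$, so $\sfn_+(t_0-3\sigma;(t_0-4\sigma)TT^*)\le C$. Thus (b) holds with $t_1=t_0-\sigma$.

If $\lambda_\alpha\ge t_0$, then $\alpha$ comes from a point of $Z_0$, and $\|T^*T_\alpha\chi_r\|\le Ce^{-r/2}$. By \eqref{eq:decay}, condition (c) holds with
\[
f(r)=C\big(\eps(e^{-r/4})+e^{-r/8}\big).
\]
The omitted channels contribute nothing to the main term when $t\ge t_0$. The proposition and the substitution $\delta=e^{-r/4}$ give all three bounds for $R_N$ and $R_N^+$. For $R_N^-$, replace $\omega$ by $-\omega$. \qed

\section{Proof of Theorem \ref{thm:sharp}}

\emph{Step 1. The symbol.} For a constant $a\ge1$, let $\omega=\gamma+\eta$, where
\begin{gather*}
\eta(e^{i\theta})=\frac{ia}\pi e^{-i\theta}\int_0^1w_0(s^2)Q(s,\theta)\,ds,\\
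Q(s,\theta)=\frac{\sin\theta}{\cosh s-\cos\theta}=2\sum_{n\ge1}e^{-ns}\sin n\theta .
\end{gather*}
This symbol is symmetric. For $0<|\theta|\le\pi$, both $|Q/\theta|$ and $|\partial_\theta Q|$ are $O(1/(s^2+\theta^2))$. Concavity gives $w_0(s^2)\le w_0(|\theta|)(1+s^2/|\theta|)$. Therefore
\[
|\eta|\le Cw_0(|\theta|),\qquad|\partial_\theta\eta|\le Cw_0(|\theta|)/|\theta|.
\]
Since $w_0(\delta)/\delta$ is non-increasing, $\eta$ has modulus of continuity $O(w_0)$, and $\delta=O(w_0(\delta))$. So $w=O(w_0)$.

\emph{Step 2. Reduction to a Schr\"odinger operator.} The entries of $\Gamma(\omega)$ are
\[
\frac1\pi\int_0^\infty\big(1+aw_0(s^2)\mathbf 1_{(0,1)}(s)\big)e^{-(j+l+1)s}\,ds,\qquad j,l\ge0.
\]
Each $s$ contributes a positive rank one matrix. Hence $\Gamma(\omega)\ge S_1(1+q)S_1^*$, where $q(x)=aw_0(e^{-2x})$. Let $P$ be the projection onto the first $N$ coordinates, and put $G=S_1^*PS_1$. Then
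\[
\sfn(t;\Gamma^{(N)}(\omega))\ge\sfn_+\big(t;\sqrt{1+q}\,G\sqrt{1+q}\big)=\sfn_+\Big(t;G+\frac{tq}{1+q}\Big).
\]
By Lemma \ref{lem:S}(a),(b), $\|(G-B)\chi_r\|\le Ce^{-r/4}$. Lemma \ref{lem:tail} gives $G\ge B-Ce^{-m/4}$. For $t=\sech\pi k$, the bound \eqref{eq:lower} yields
\begin{equation}\label{eq:ex}
\sfn(t;\Gamma^{(N)}(\omega))\ge\nu\big(k^2+q_1-Ce^{-m/4}\big),\qquad q_1=\frac{tq}{\beta(1+q)}.
\end{equation}
The function $q_1$ is bounded, positive and non-increasing.

\emph{Step 3. The case $t<1$.} Here $k>0$. Let $\phi$ be the Pr\"ufer angle \eqref{eq:prufer} for the potential in \eqref{eq:ex}. Then
\[
\pi R_N(t)\ge k^{-1}\int_0^Lq_1\sin^2\phi\,dx-C.
\]
Outside neighbourhoods of $0$ and $L$ of fixed length we have $k/2\le\phi'\le C$. On each interval of length $2\pi/k$ in this region, $\phi$ increases by at least $\pi$, so the integral of $\sin^2\phi$ is at least a positive constant. Since $q_1$ is bounded and monotone,
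\[
R_N(t)\ge c\int_0^Lq_1\,dx-C\ge c'\int_{N^{-2}}^1w_0(\delta)\frac{d\delta}\delta-C.
\]
This proves (i), for any choice of $a$.

\emph{Step 4. The case $t=1$.} Here $k=0$ and $\beta=\pi^2/2$. Under the hypothesis of (ii), there are $c_0>0$ and positive numbers $x_n$ with $x_{n+1}>2x_n$ and $w_0(e^{-2x_n})\ge c_0x_n^{-2}$. Choose $a$ with $ac_0>4\pi^4$.

For large $n$ and $L\ge2x_n$, the potential in \eqref{eq:ex} on the interval $(x_n/2,x_n)$ is at least
\[
ac_0\pi^{-2}x_n^{-2}-Ce^{-x_n/8}>4\pi^2x_n^{-2}.
\]
The right side is the lowest Dirichlet eigenvalue of $-d^2/dx^2$ on that interval. The intervals are disjoint, so each contributes at least one to $\nu$. Their number tends to infinity with $L$. \qed

\section{Proofs of Theorems \ref{thm:univ} and \ref{thm:tri}}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
\emph{Step 1. Sufficiency.} Take $0<\sigma<t/2$ such that $t\pm\sigma$ differ from all $|\kappa_z|$. As in \eqref{eq:approx}, choose $\omega'=\sum_{z\in Z}h_z\gamma_z+p$ with $M\|\omega-\omega'\|_\infty\le\sigma$, where the finite set $Z$ contains all jumps with $|\kappa_z|\ge t/2$. This symbol is symmetric if $\omega$ is. We have
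\[
\sfn(t+\sigma;\tau_N\star\Gamma(\omega'))\le\sfn(t;\tau_N\star\Gamma(\omega))\le\sfn(t-\sigma;\tau_N\star\Gamma(\omega')),
\]
and likewise for $\sfn_\pm$. Theorem \ref{thm:main}(i) in setting (II) evaluates the outer terms up to $o(\log N)$. Let $\sigma\to0$ and use the continuity of $\sfc$.

\emph{Step 2. From one large singular value to many.} Suppose that $\tau$ is right-continuous and (A) fails, and let $K>0$. There are integers $n,J$ and a symbol $\psi$ with $\|\psi\|_\infty\le1$ such that the $J\times J$ section of $\tau_n\star\Gamma(\psi)$ has norm greater than $2K$. Pass to a suitable Fej\'er mean, and then take the real or imaginary parts of the coefficients. Neither operation increases $\|\psi\|_\infty$. We obtain a symmetric trigonometric polynomial $\psi$ for which this norm exceeds $K$.

By right-continuity there is $\delta\in(0,1)$ such that
\begin{equation}\label{eq:block}
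\Big\|\Big\{\tau\Big(\frac{j+x}n,\frac{k+y}n\Big)\widehat\psi(j+k)\Big\}_{j,k<J}\Big\|>K\qquad\text{for }0\le x,y\le\delta.
\end{equation}
For an integer $\ell\ge1$, put $N=n\ell$, $\ell'=\lfloor\delta\ell\rfloor$ and $\psi_\ell(v)=v^{\ell'}\psi(v^\ell)$. In $\tau_N\star\Gamma(\psi_\ell)$, keep the rows $\ell j+i$ and the columns $\ell k+\ell'-i'$, where $0\le j,k<J$ and $0\le i,i'\le\ell'$. The entries with $i\ne i'$ vanish, because $0<|i-i'|<\ell$. So this submatrix is a direct sum of $\ell'+1$ blocks of the form \eqref{eq:block}, and
\begin{equation}\label{eq:many}
\sfn(K;\tau_N\star\Gamma(\psi_\ell))\ge\delta N/n.
\end{equation}

\emph{Step 3. A category argument.} In the real Banach space of continuous symmetric symbols, define for $K\in\mathbb N$
\[
\mathcal U_K=\{\omega:\ \sfn(K;\tau_N\star\Gamma(\omega))>K\log N\text{ for some }N\ge K\}.
\]
This set is open, since finite sections depend continuously on $\omega$. Let $p$ be a symmetric trigonometric polynomial and let $\sigma>0$. Apply \eqref{eq:many} with $K/\sigma$ in place of $K$. As $\tau_N\star\Gamma(p)$ has rank at most $\deg p+1$, we get $p+\sigma\psi_\ell\in\mathcal U_K$ for large $\ell$. Hence $\mathcal U_K$ is dense. By Baire's theorem $\bigcap_K\mathcal U_K$ is non-empty, and each of its elements has the required property.
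\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
(i) Let $\eta=\omega-\sum_{z\in\Omega}h_z\gamma_z$. Then $\tau_N\star\Gamma(\eta)=\Gamma(\eta_N)$, where $\eta_N$ is the Fourier partial sum of order $N-1$. The Lebesgue constants are $O(\log N)$, so Jackson's theorem gives
\[
\mu_N:=\|\eta-\eta_N\|_\infty\le C\big(w(1/N)+1/N\big)\log N.
\]
In setting (II) of Section 4, condition (A) was used only to estimate $E$. The same estimates hold for $E=\Gamma(\eta)$, with $M$ replaced by $1$. So the conclusions of Theorem \ref{thm:main} hold for the remainder $R_N'$ of the operator
\[
\tau_N\star\Gamma(\omega-\eta)+\Gamma(\eta).
\]
This operator differs from $\tau_N\star\Gamma(\omega)$ by at most $\mu_N$ in norm. Away from zero, $\sfc$ is H\"older continuous with exponent $1/2$. Hence, once $\mu_N<t_0/2$,
\[
\sup_{t\ge t_0}|R_N(t)|\le\sup_{t\ge t_0/2}|R_N'(t)|+C\sqrt{\mu_N}\log N.
\]
Parts (ii) and (iii) of Theorem \ref{thm:main} give the two claims. The argument for $R_N^\pm$ is identical.

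(ii) We use the polynomials $q_n(v)=\sum_{l=1}^n(\bar v^{\,l}-v^l)/l$ from Fej\'er's example of a divergent Fourier series. They are uniformly bounded \cite[Ch.~VIII]{Z}. Put
\[
n_i=2^{4^i},\qquad N_i=n_i^2,\qquad\omega(v)=\sum_{i\ge1}\frac{v^{N_i}q_{n_i}(v)}{\log n_i}.
\]
By Bernstein's inequality, the terms with $N_i\le\delta^{-1/2}$ contribute $O(\sqrt\delta)$ to $w(\delta)$. The other terms have total norm $O(1/|\log\delta|)$. So $w(\delta)=O(1/|\log\delta|)$.

Take $N=N_i$ and $n=n_i$. The truncation removes all terms with index above $i$. Those with index below $i$ give a matrix of rank at most $2N_{i-1}=2\sqrt n$. Reverse the order of the first $N$ columns. The $i$-th term then gives the $N\times N$ matrix with entries $1/(l\log n)$ on the diagonals $k-j=l-1$, $1\le l\le n$.

Restrict this matrix to the union of the index intervals $[3pn,3pn+2n)$, $0\le p<\lfloor n/3\rfloor$. The result is block diagonal. Each block has size $2n$ and the sum of its entries exceeds $n$, so its norm exceeds $1/2$. Therefore, for large $i$,
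\[
R_N(1/2)\ge\lfloor n/3\rfloor-2\sqrt n\ge\sqrt N/4.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} B. Beckermann and A. Townsend, On the singular values of matrices with displacement structure, \emph{SIAM J. Matrix Anal. Appl.} 38 (2017), 1227--1248.
\bibitem{BW} N. G. de Bruijn and H. S. Wilf, On Hilbert's inequality in $n$ dimensions, \emph{Bull. Amer. Math. Soc.} 68 (1962), 70--73.
\bibitem{F} E. Fedele, The spectral density of Hankel operators with piecewise continuous symbols, arXiv:1903.11572.
\bibitem{FG} E. Fedele and M. Gebert, On determinants identity minus Hankel matrix, \emph{Bull. Lond. Math. Soc.} 51 (2019), 751--764.
\bibitem{GK} M. Gebert and H. K\"uttler, Szeg\H{o}-type determinant asymptotics for generalized Hilbert matrices with edge eigenvalues, arXiv:2609.00255.
\bibitem{O} P. Otte, A Szeg\H{o} limit theorem related to the Hilbert matrix, arXiv:2207.11029.
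\bibitem{PP} L. Pastur and A. Pushnitski, Ergodic Hankel operators, arXiv:2509.25010.
\bibitem{Po} S. C. Power, Hankel operators with discontinuous symbol, \emph{Proc. Amer. Math. Soc.} 65 (1977), 77--79.
\bibitem{P} A. Pushnitski, The spectral density of Hardy kernel matrices, arXiv:2103.12642.
\bibitem{PY} A. Pushnitski and D. Yafaev, Spectral and scattering theory of self-adjoint Hankel operators with piecewise continuous symbols, \emph{J. Operator Theory} 74 (2015), 417--455.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.
\bibitem{W} H. Widom, Hankel matrices, \emph{Trans. Amer. Math. Soc.} 121 (1966), 1--35.
\bibitem{Z} A. Zygmund, \emph{Trigonometric Series}, vol.~I, 2nd ed., Cambridge University Press, 1959.
\end{thebibliography}
\end{document}
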